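\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cr}{\operatorname{Cr}}

\allowdisplaybreaks

\title{Random Iterated Point-Line Configurations Converge to a Cauchy Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Take finitely many points in the real plane, draw every line through two of them, adjoin all the crossings, and repeat. The resulting points are known to become dense, and their number to grow doubly exponentially. We determine how they are distributed when the starting set is a large random sample from a Gaussian or from any other rotationally symmetric density. With the starting set held fixed, the uniform measure on the points of stage $k$ converges exponentially fast to a bivariate Cauchy distribution. The proof combines the complex Szemer\'edi--Trotter Theorem, the spectrum of the Funk transform and a minimax recursion. In the complex plane we show, with no symmetry assumption, that the Cauchy distributions are the only smooth positive distributions that a stage reproduces.
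\end{abstract}

Let $P_1$ be a set of $N$ points in the real plane, not all collinear. Given $P_k$, let $L_k$ be the set of lines through at least two of its points, and let $P_{k+1}$ be the set of points on at least two lines of $L_k$. Parallel lines are taken to meet at infinity. Then $P_k\subseteq P_{k+1}$, and $n_k=|P_k|$ satisfies $n_{k+1}\le n_k^4/8$.

For four starting points in general position, Ismailescu and Radoi\v{c}i\'c \cite{IR} proved that $\bigcup P_k$ is dense, and Cooper and Walters \cite{CW} proved that $n_k$ grows doubly exponentially. Gill, Helfgott and Rudnev \cite{GHR} proved a growth theorem in arbitrary projective planes, and Ekhad and Zeilberger \cite{EZ} computed the first stages from generic points. None of this says what proportion of $P_k$ lies in a given region. The closest result we know concerns a single stage: Bortolotto and Souza \cite{BS}, extending work of Karamata, found the distribution of the crossing of two lines through random points of a circle.

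We answer the question as $k\to\infty$ for large random starting sets. A \textit{Cauchy law} is an image, under an invertible affine map, of the probability measure $\sigma$ with density
$$\frac{1}{2\pi(1+|z|^2)^{3/2}},\qquad z\in\R^2.$$
Suppose that $P_1$ consists of $N$ independent Gaussian points, or $N$ independent uniform points of a disc. Our main result, Theorem \ref{main}, implies that with probability tending to $1$ as $N\to\infty$ there is a Cauchy law $\mu_\infty$ such that
$$\frac{|P_k\cap K|}{n_k}=\mu_\infty(K)+O(\theta^k)$$
for all $k$ and all convex sets $K$, where $\theta<1$ is an absolute constant. The theorem does not cover the four-point start.

We work in the real projective plane $\PP$. Its points are unit vectors of $\R^3$ up to sign, and $d(x,y)\in[0,\pi/2]$ is the angle between them. The point $z\in\R^2$ corresponds to the direction of $(z,1)$, which makes $\sigma$ the rotation-invariant probability measure on $\PP$. Every projective map is a rotation of $\PP$ followed by an affine map, so the Cauchy laws are exactly the images $g\sigma$ with $g\in GL_3(\R)$.

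We identify the line $u^\perp=\{x:\langle x,u\rangle=0\}$ with the point $u$. Joining and intersecting are then both given by the cross product. Put
$$S_0=P_1,\qquad S_{j+1}=\{x\times y: x,y\in S_j,\ x\ne y\},$$
so that $S_{2k-2}=P_k$ and $S_{2k-1}=L_k$. Let $\mu_j$ be the uniform probability measure on $S_j$.

For finite signed measures $\alpha,\beta$ on $\PP$, let $B(\alpha,\beta)$ be the image under $(x,y)\mapsto x\times y$ of the restriction of $\alpha\otimes\beta$ to $\{x\ne y\}$. Put $T\alpha=B(\alpha,\alpha)$. Writing $\|\cdot\|$ for the total variation norm, we have
\begin{equation}\label{basic}
\|B(\alpha,\beta)\|\le\|\alpha\|\,\|\beta\|,\qquad T(g\alpha)=(g^{-1})^{\top}T\alpha,\qquad T\sigma=\sigma .
\end{equation}
In particular, $T^2$ fixes every Cauchy law. Throughout, $C$ denotes a positive absolute constant that may change from line to line.

The measure $T\mu_j$ counts lines with multiplicity, whereas $\mu_{j+1}$ does not. Our first task is to show that this hardly matters. Let $e_j$ be the probability that two independent uniform elements of $S_j$ are equal or are collinear with a third element of $S_j$.

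\begin{lemma}\label{transfer}
If $e_j<1$, then
$$1-e_j\le\frac{2|S_{j+1}|}{|S_j|^2}\le1,\qquad \mu_{j+1}\le\frac{T\mu_j}{1-e_j},\qquad \|\mu_{j+1}-T\mu_j\|\le2e_j.$$
\end{lemma}

\begin{proof}
Exactly $(1-e_j)|S_j|^2/2$ lines contain just two points of $S_j$, which gives the first claim. The second follows because $T\mu_j$ gives mass at least $2/|S_j|^2$ to every element of $S_{j+1}$. Finally, $\mu_{j+1}$ and $T\mu_j$ both have mass at most $1$, and both dominate the measure of mass $1-e_j$ that puts $2/|S_j|^2$ on each two-point line.
\end{proof}

A \textit{specialization} is a family of maps $x\mapsto\bar x$ from the sets $S_j$ to the complex projective plane such that $\langle\bar x,\bar u\rangle=0$ whenever $x\in S_j$, $u\in S_{j+1}$ and $\langle x,u\rangle=0$. The pairing is bilinear, and the maps need not be injective. Given a specialization, put
$$a_j=\max_u\ \mu_j\{x:\langle\bar x,u\rangle=0\}.$$
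This is the largest mass on a line if we view $S_j$ as a set of points, and the largest mass through a point if we view it as a set of lines. We will use the complex Szemer\'edi--Trotter Theorem \cite{To,Za}: $n$ points and $M$ lines of the complex plane have at most $C(n^{2/3}M^{2/3}+n+M)$ incidences.

\begin{lemma}\label{spread}
Suppose that $e_i\le1/2$ for all $i<J$. Then every specialization satisfies $a_{j+1}\le4a_j$ for $j+1\le J$, and $a_{j+3}\le Ca_j^{3/2}$ for $j+3\le J$.
\end{lemma}

\begin{proof}
We use $\mu_{i+1}\le2T\mu_i$ throughout. If the specialization of the line $x\times y$ passes through a given point $p$, then $\bar x,\bar y,p$ lie on a line. Either $\bar x=p$, or $\bar x$ determines that line. For independent uniform $x,y\in S_j$, this has probability at most $2a_j$, so $a_{j+1}\le4a_j$. Similarly, $x\times y$ specializes to a given line with probability at most $a_j^2$.

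For the second claim we may assume that $a=a_j$ is less than a small absolute constant. View $S_{j+1}$ as points and $S_{j+2}$ as lines, and let $\bar\mu$ and $\bar\nu$ be the images of $\mu_{j+1}$ and $\mu_{j+2}$. The atoms of $\bar\mu$ are at most $b=2a^2$. For every line $\ell$ we have $\bar\mu(\ell)\le4a$ and $\bar\nu(\{\ell\})\le2\bar\mu(\ell)^2$. The lines through any one point have $\bar\nu$-mass at most $16a$.

Call $\ell$ \textit{heavy} if $\bar\mu(\ell)\ge\tau=a^{3/2}$, and \textit{light} otherwise. By the argument of the first paragraph, the light lines through any one point have $\bar\nu$-mass at most $2(b+\tau)$.

The measure $\bar\mu$ is a convex combination of uniform measures on sets of $\lfloor1/b\rfloor$ points. Hence the $\bar\mu$-masses of any $M$ lines sum to at most $C(b^{1/3}M^{2/3}+1+bM)$. As $b/\tau$ is small, for each $t\ge\tau$ at most $C(b/t^3+1/t)$ lines have mass $t$ or more. Summing over dyadic $t$ between $\tau$ and $4a$ gives
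$$\bar\nu(\hbox{heavy lines})\le2\sum_{\ell\ \mathrm{heavy}}\bar\mu(\ell)^2\le C(b/\tau+a)\le Ca^{1/2}.$$

Now $a_{j+3}$ is at most twice the maximum, over lines $\ell$, of the probability that two independent lines $U,V$ with law $\bar\nu$ have a common point on $\ell$. One of them equals $\ell$ with probability at most $Ca^2$. Otherwise $U\cap\ell=V\cap\ell$. Conditioning on $U$, we see that the case where $V$ is light contributes at most $2(b+\tau)$. Conditioning on $V$, we see that the case where $V$ is heavy contributes at most $16a\cdot Ca^{1/2}$. The total is at most $Ca^{3/2}$.
\end{proof}

Call $P_1$ \textit{generic} if its $2N$ coordinates are algebraically independent over $\Q$. We apply Lemma \ref{spread} to the reductions of a generic configuration modulo irreducible polynomials. We also need an inequality of Kesten \cite{Ke}: if the largest atom of a probability measure on $\Z$ is $q\le1/2$, then the largest atom of its $n$-fold convolution is at most $Cq/\sqrt n$. This extends to finitely supported measures on $\Z^N$, by means of a homomorphism to $\Z$ that is injective on the support.

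\begin{theorem}\label{ordinary}
There are absolute constants $N_0$ and $\vartheta<1$ such that, if $P_1$ is generic and $N\ge N_0$, then $e_j\le C\vartheta^j/N$ for all $j\ge0$.
\end{theorem}

\begin{proof}
Fix an integer $w$ for which Kesten's bound with $n=2^w$ is at most $q/4$. Then fix $e_*\in(0,1/2]$ with $(1-e_*)^{-2^w}\le2$. Assuming that $e_i\le e_*$ for all $i<J$, we prove the stated bound for $e_J$, with constants independent of $J$. For large $N$ this gives $e_J\le e_*$, so the theorem follows by induction. All indices below are at most $J$.

Since $P_1$ is generic, we may replace its points by triples of indeterminates $z_1,\dots,z_N$ without changing any incidence. Each $x\in S_j$ is then represented by a triple $\tilde x$ of polynomials in $\Q[z]$ with no common factor, unique up to a constant. This triple is homogeneous in each $z_i$, with a multidegree $\deg x\in\Z^N$, and its total degree is at most $2^j$.

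Let $v\in\Q[z]$ be irreducible or zero. The fraction field of $\Q[z]/(v)$ embeds in $\C$, so reducing the triples $\tilde x$ modulo $v$ defines a specialization. The $\binom N3$ determinants of three of the $z_i$ are irreducible and pairwise nonproportional, so at most one of them vanishes modulo $v$. Hence $a_0\le3/N$. For large $N$, Lemma \ref{spread} gives $a_1,a_2\le48/N$ and then $a_{j+3}\le a_j/64$. Thus
\begin{equation}\label{aj}
a_j\le C4^{-j}/N\qquad\hbox{for every } v.
\end{equation}

Call a pair $x,y\in S_j$ \textit{primitive} if $\tilde x\times\tilde y$ is nonzero and its entries have no common factor. In that case $\deg(x\times y)=\deg x+\deg y$. Let $\rho_j$ be the probability that a random pair is not primitive, so that $\rho_0=1/N$.

To bound $\rho_j$ for $j\ge1$ we may, at the cost of a factor $2$, take $x=u\times u'$ with $u,u'$ independent and uniform in $S_{j-1}$. If an irreducible $v$ divides $\tilde x\times\tilde y$, then $x$ and $y$ have the same reduction modulo $v$. So $v$ divides both $\langle\tilde u,\tilde y\rangle$ and $\langle\tilde u',\tilde y\rangle$. By (\ref{aj}) with $v=0$, the first of these polynomials is zero with probability at most $C4^{-j}/N$. Otherwise it has at most $2^{j+1}$ irreducible factors. These do not depend on $u'$, so by (\ref{aj}) each divides the second polynomial with probability at most $C4^{-j}/N$. Therefore
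$$\rho_j\le C2^{-j}/N.$$

Let $\pi_j$ be the law of $\deg x$ for uniform $x\in S_j$, and let $q_j$ be its largest atom, so that $q_0=1/N$. By Lemma \ref{transfer}, $\pi_{j+1}$ is at most $(1-e_*)^{-1}\pi_j*\pi_j$ plus a positive measure of mass at most $2\rho_j$. Iterating $i\le w$ times, we find that $\pi_{j+i}$ is at most $2\pi_j^{*2^i}$ plus a positive measure of mass at most $C2^{-j}/N$. As long as $q_j\le1/2$, this gives
$$q_{j+i}\le2q_j+C2^{-j}/N\quad(i<w),\qquad q_{j+w}\le\tfrac12q_j+C2^{-j}/N.$$
For large $N$ it follows that $q_j\le C\vartheta^j/N$, with $\vartheta=2^{-1/(2w)}$.

Finally, call a pair \textit{bad} if it is not primitive or if its members have the same multidegree. Let $x,y,y'\in S_J$ be distinct and collinear. If $x,y$ and $x,y'$ are both primitive, then $\deg x+\deg y$ and $\deg x+\deg y'$ both equal the multidegree of the line, so $y,y'$ is bad. Thus every collinear triple contains a bad pair. Averaging over triples shows that at least a third of the pairs on any line with three or more points are bad. Hence $e_J\le3(\rho_J+q_J)\le C\vartheta^J/N$.
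\end{proof}

So the measures $\mu_j$ follow an orbit of $T$ up to errors with a small sum. We next show that such a sequence converges if it ever comes close to a Cauchy law. Since $\mu_j$ is discrete, closeness must be measured in a weak norm. For $0<r\le1$ put
$$\|\alpha\|_{(r)}=\sup\Big\{\int\varphi\,d\alpha\ :\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1/r\Big\}.$$
Each of these norms metrizes weak convergence of probability measures. They satisfy $\|\alpha\|_{(1)}\le\|\alpha\|_{(r)}\le\|\alpha\|$ and $\|\alpha\|_{(r/2)}\le2\|\alpha\|_{(r)}$.

We identify a function $f$ with the measure $f\sigma$. Put $R\alpha=B(\sigma,\alpha)$, so that
\begin{equation}\label{expand}
T(\sigma+\alpha)=\sigma+2R\alpha+B(\alpha,\alpha).
\end{equation}
The operator $R$ is the Funk transform: $Rf(u)$ is the mean of $f$ over $u^\perp$. It is self-adjoint and increases neither sup norms nor Lipschitz constants, so $\|R\alpha\|_{(r)}\le\|\alpha\|_{(r)}$. It acts on spherical harmonics of degree $2l$ as multiplication by
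$$\kappa_l=(-1)^l\,\frac{1\cdot3\cdots(2l-1)}{2\cdot4\cdots2l}.$$
We will let $2R$ contract the harmonics of degree at least $4$, and remove those of degree $2$ by a linear change of coordinates. This scheme is due to Fish, Nazarov, Ryabogin and Zvavitch \cite{FNRZ}, who used it for intersection bodies; see also \cite{SZ}. The additional ingredient needed for discrete measures is Lemma \ref{quadratic}.

\begin{lemma}\label{funk}
\begin{enumerate}
\item[(a)] There is an even integer $m>0$ such that, if $\alpha$ has total mass zero and $Q$ is its component of degree $2$, then $\|(2R)^m\alpha-Q\|\le\frac18\|\alpha\|_{(1)}$.
\item[(b)] For bounded $f$, $|R^2f(x)-R^2f(x')|\le C\,d(x,x')^{1/2}\sup|f|$.
\item[(c)] For bounded $f$ of mean zero, $\|B(f,f)\|\le2\int(Rf)^2\,d\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The component of $\alpha$ of degree $2l$ is its integral against $4l+1$ times the Legendre polynomial of degree $2l$ in $\langle x,y\rangle$. So it has sup norm at most $Cl^2\|\alpha\|_{(1)}$. We have $2\kappa_1=-1$, and $|2\kappa_l|\le\min(3/4,\,2l^{-1/2})$ for $l\ge2$. Hence $\sum_{l\ge2}l^2|2\kappa_l|^m\to0$ as $m\to\infty$.

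(b) The distance from $x$ to a uniform point of a uniform line through $x$ is uniform on $[0,\pi/2]$. Under $\sigma$, the distance from $x$ has density $\sin t$. So $R^2$ has kernel $2/(\pi\sin d(x,y))$. The kernels at $x$ and $x'$ differ by at most $C\,d(x,x')^{1/2}\big(d(x,y)^{-3/2}+d(x',y)^{-3/2}\big)$, and we integrate this in $y$.

(c) Let $X,Y$ be independent with law $\sigma$. Given $X\times Y=u$, their angular positions $s,t\in\R/\pi\Z$ on $u^\perp$ have density
$$\frac\pi2|\sin(s-t)|=1-2\sum_{n\ge1}\frac{\cos2n(s-t)}{4n^2-1}$$
with respect to the uniform measure. The density of $B(f,f)$ at $u$ is the integral of $f(s)f(t)$ against this kernel. The nonconstant Fourier coefficients are negative, so this density is at most $Rf(u)^2$. Since $B(f,f)$ has total mass zero, its norm is twice the mass of its positive part.
\end{proof}

\begin{lemma}\label{quadratic}
Let $\mu$ be any probability measure on $\PP$, and let $\eta=\|\mu-\sigma\|_{(r)}$. Then
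$$\|B(\mu-\sigma,\mu-\sigma)\|_{(r)}\le C\big(\eta^{5/3}+r^{1/12}\big).$$
\end{lemma}

\begin{proof}
Let $|\varphi|\le1$ and $\operatorname{Lip}\varphi\le1/r$, and interpret $\varphi(y\times y)$ as $0$. For $x\ne y$ and any $x'$,
$$|\varphi(x\times y)-\varphi(x'\times y)|\le\frac{C\,d(x,x')}{r\,d(x,y)}.$$
So if random points $X,X'$ have laws $\nu,\nu'$, then for every signed measure $\beta$ and every $t>0$,
\begin{equation}\label{move}
\|B(\nu-\nu',\beta)\|_{(r)}\le C\|\beta\|\Big(\sup_y\Pr[d(X,y)\le t]+\frac{\E\,d(X,X')}{rt}\Big).
\end{equation}

By Kantorovich duality there are $X_0$ and $X$, with laws $\sigma$ and $\mu$, such that $\E\min(2,d(X_0,X)/r)=\eta$. Let $X_1=X$ if $d(X_0,X)\le r$, and $X_1=X_0$ otherwise. Let $\gamma$ be the law of $X_1$, and put $\beta=\mu-\gamma$. Then $\|\beta\|\le2\eta$ and $\E\,d(X_0,X_1)\le r\eta$. Write
$$B(\mu-\sigma,\mu-\sigma)=B(\gamma-\sigma,\gamma-\sigma)+2B(\gamma-\sigma,\beta)+B(\beta,\beta).$$
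The last term has norm at most $4\eta^2\le C\eta^{5/3}$. By (\ref{move}) with $t=\eta^{1/3}$, the middle term has norm at most $C\eta^{5/3}$.

For the first term, let $X_2$ be uniform in the disc of radius $r^{9/8}$ about $X_1$, and let $\gamma'$ be its law. Since $d(X_0,X_1)\le r$, every disc of radius $t\ge r$ has $\gamma$-mass at most $Ct^2$. Hence $\gamma'-\sigma$ has a density $f$ with $|f|\le Cr^{-1/4}$. Moreover,
$$B(\gamma-\sigma,\gamma-\sigma)-B(f,f)=B(\gamma-\gamma',\gamma+\gamma'-2\sigma)$$
has norm at most $Cr^{1/12}$, by (\ref{move}) with $t=r^{1/24}$. Finally, $d(X_0,X_2)\le2r$, so parts (c) and (b) of Lemma \ref{funk} give
$$\|B(f,f)\|\le2\int f\,R^2f\,d\sigma=2\,\E\big[R^2f(X_2)-R^2f(X_0)\big]\le Cr^{1/4}.$$
Adding these bounds proves the lemma.
\end{proof}

\begin{theorem}\label{stable}
There is an absolute constant $D_0>0$ with the following property. Let $\nu_0,\nu_1,\dots$ be probability measures on $\PP$, and put $\epsilon_j=\|\nu_{j+1}-T\nu_j\|$. Suppose that, for some $r\in(0,1]$,
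$$D=\|\nu_0-\sigma\|_{(r)}+r^{1/12}+\sum_j\epsilon_j\le D_0.$$
Then $\nu_{2j}$ converges weakly to a Cauchy law $g\sigma$ with $\|g-I\|\le CD$. If $\epsilon_j=O(\vartheta^j)$ for some $\vartheta<1$, then $\|\nu_{2j}-g\sigma\|_{(1)}$ decays exponentially, at a rate depending only on $\vartheta$.
\end{theorem}

\begin{proof}
Take $m$ from Lemma \ref{funk}, and put
$$\alpha_j=\nu_j-\sigma,\qquad\eta=\|\alpha_0\|_{(r)},\qquad\zeta=r^{1/12}+\epsilon_0+\dots+\epsilon_{m-1}.$$
For $j<m$, equation (\ref{expand}) and Lemma \ref{quadratic} give
$$\|\alpha_{j+1}-2R\alpha_j\|_{(r)}\le C\big(\|\alpha_j\|_{(r)}^{5/3}+\zeta\big).$$
It follows first that
\begin{equation}\label{block}
\|\alpha_j\|_{(r)}\le C(\eta+\zeta)\qquad(j\le m),
\end{equation}
and then that $\|\alpha_m-(2R)^m\alpha_0\|_{(r/2)}\le C(\eta^{5/3}+\zeta)$.

Write the component of $\alpha_0$ of degree $2$ as $Q(x)=3\langle Ax,x\rangle$, with $A$ symmetric and traceless. Then $\|A\|\le C\eta$. With $g_0=e^A$, the measure $g_0\sigma$ has density $|g_0^{-1}x|^{-3}=1+Q(x)+O(\eta^2)$. By Lemma \ref{funk}(a),
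$$\|\nu_m-g_0\sigma\|_{(r/2)}\le\tfrac18\eta+C(\eta^{5/3}+\zeta).$$
If $\eta$ is less than a suitable absolute constant, then $g_0^{-1}$ is $2$-Lipschitz on $\PP$, and we obtain
$$\|g_0^{-1}\nu_m-\sigma\|_{(r/2)}\le\tfrac12\eta+C\zeta.$$

Now discard the first $m$ terms of the sequence, and apply $g_0^{-1}$ to the remaining even terms and $g_0^\top$ to the odd ones. By (\ref{basic}), this does not change the errors $\epsilon_j$. Repeat the argument with $r/2$ in place of $r$, and so on. In round $i$ we get quantities $\eta_i,\zeta_i,g_i$ with
$$\eta_{i+1}\le\tfrac12\eta_i+C\zeta_i,\qquad\zeta_i=(2^{-i}r)^{1/12}+\sum_{j=im}^{im+m-1}\epsilon_j,\qquad\|g_i-I\|\le C\eta_i.$$
Since $\sum\zeta_i\le CD$, every partial sum of the $\eta_i$ is at most $CD$. So for small $D_0$ the argument never stops, and the products $G_i=g_0\cdots g_{i-1}$ converge to some $g$ with $\|g-I\|\le CD$. By (\ref{block}), for even $j<m$,
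$$\|\nu_{im+j}-g\sigma\|_{(1)}\le C\big(\eta_i+\zeta_i+\|G_i-g\|\big)\le C\Big(\zeta_i+\sum_{i'\ge i}\eta_{i'}\Big).$$
Both conclusions follow.
\end{proof}

It remains to bring the process close to a Cauchy law. Call a probability measure \textit{radial} if it is carried by $\R^2\setminus\{0\}$ and is invariant under rotations about $0$. Such a measure $\nu$ has no atoms. It is determined by the law of $\log|z|$, or equivalently by the tail function
$$H_\nu(y)=\nu\{z:\log|z|>y\}.$$
Let $\xi=-\log\sin\Theta$, where $\Theta$ is uniform on $(0,\pi)$. This variable has a positive density on $(0,\infty)$.

\begin{lemma}\label{minimax}
Let $\nu$ be radial, and let $Y_1,Y_2,\xi$ be independent, where $Y_1$ and $Y_2$ have the law of $\log|z|$ under $\nu$. Then $T\nu$ is radial, and under $T\nu$ the variable $\log|z|$ has the law of $\xi-\min(Y_1,Y_2)$. Consequently
\begin{equation}\label{tail}
H_{T\nu}(y)=1-\E\big[H_\nu(\xi-y)^2\big].
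\end{equation}
\end{lemma}

\begin{proof}
Take two independent points with law $\nu$, condition on their norms, and name them so that $|Z|\le|Z'|$. Condition also on $Z$. Then $Z'$ is uniform on a circle that surrounds or passes through $Z$. A double wedge of angle $\omega$ with apex $Z$ cuts from this circle arcs of total angle $2\omega$. So the direction of the line $ZZ'$ is uniform, and its distance from the origin has the law of $|Z|\sin\Theta$. Our identification sends a line at distance $p$ from the origin to a point of norm $1/p$.
\end{proof}

Thus two steps of the process amount to one round of a minimax game with additive noise; compare the minimax trees of Ali Khan, Devroye and Neininger \cite{ADN}. We exploit the monotonicity of this recursion by a squeezing argument, of the kind used for bistable traveling fronts by Fife and McLeod \cite{FM}. Let $\sigma_t$ be the image of $\sigma$ under $z\mapsto e^tz$, so that $T\sigma_t=\sigma_{-t}$.

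\begin{theorem}\label{radial}
For every radial $\lambda$ there is a $t\in\R$ such that $T^{2j}\lambda\to\sigma_t$ weakly.
\end{theorem}

\begin{proof}
We regard radial measures as laws on $\R$, and write $\nu\preceq\nu'$ if $H_\nu\le H_{\nu'}$. By Lemma \ref{minimax}, $T$ is weakly continuous and reverses this order, so $T^2$ preserves it. A rotation-invariant Cauchy law is one of the $\sigma_t$. Hence Theorem \ref{stable}, applied after a dilation and with $r=\eta^{12}$, gives the following for all sufficiently small $\eta>0$.
\begin{itemize}
\item[$(*)$] If $\nu$ is radial and $\|\nu-\sigma_t\|\le\eta$, then $T^{2j}\nu\to\sigma_{t'}$ with $|t'-t|\le C_1\eta$, where $C_1$ is an absolute constant.
\end{itemize}

Let $Y$ and $Y'$ be independent, with the laws of $\log|z|$ under $\sigma$ and $\lambda$. For large $t$, statement $(*)$ applies to the laws of $\max(Y',Y+t)$ and $\min(Y',Y-t)$. So $T^{2j}\lambda$ lies between two sequences that converge to radial Cauchy laws. Its set $\Omega$ of limit points is therefore nonempty, compact and mapped into itself by $T^2$. Moreover, there is a least $t$ for which some $\nu\in\Omega$ satisfies $\nu\preceq\sigma_t$. After a dilation we may assume that $t=0$. We claim that then $\nu=\sigma$.

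Suppose not. Then $H_\nu<H_\sigma$ on some interval. By (\ref{tail}), $H_{T\nu}(y)>H_\sigma(y)$ for all large $y$. A second application of (\ref{tail}) shows that the continuous function $H_\sigma-H_{T^2\nu}$ is positive everywhere.

We have $H_\sigma(y)=(1+e^{2y})^{-1/2}$, so $p=-H_\sigma'$ is smooth and positive, and $p$ and $p'$ are integrable. Choose a smooth compactly supported $\chi:\R\to[0,1]$ with
$$\int\big|((1-\chi)p)'\big|<\frac1{2C_1}.$$
For small $s>0$, the function $H_\sigma-s\chi p$ is the tail function of a radial measure $\nu^s$, and $T^2\nu\preceq\nu^s$. The density of $\nu^s$ on $\R$ is $p+s(\chi p)'$, while that of $\sigma_{-s}$ is $p+sp'+o(s)$ in $L^1$. So $\|\nu^s-\sigma_{-s}\|\le s/(2C_1)$ for small $s$. By $(*)$, $T^{2j}\nu^s\to\sigma_{t'}$ with $t'\le-s/2$. Any limit point $\nu'$ of $T^{2j}\nu$ then belongs to $\Omega$ and satisfies $\nu'\preceq\sigma_{t'}$. This contradicts the minimality of $t$.

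Hence $\sigma\in\Omega$. Some $T^{2j}\lambda$ is therefore close enough to $\sigma$ for Theorem \ref{stable} to apply, and the whole sequence converges.
\end{proof}

We can now prove the limit law.

\begin{theorem}\label{main}
There is an absolute constant $\theta<1$ with the following property. Let $\lambda$ be the image of a radial measure under an invertible affine map. Then $\lambda$ has a weak neighborhood $\mathcal U$ such that, for every generic finite set $P_1$ whose uniform measure lies in $\mathcal U$, there is a Cauchy law $\mu_\infty$ with
$$\sup_{K\subseteq\R^2\ \mathrm{convex}}\left|\frac{|P_k\cap K|}{n_k}-\mu_\infty(K)\right|=O(\theta^k).$$
As the uniform measure on $P_1$ tends to $\lambda$, the law $\mu_\infty$ tends to $\lim_jT^{2j}\lambda$.

In particular, let $p_1,p_2,\dots$ be independent samples from any rotationally symmetric probability density on $\R^2$. Almost surely, the conclusion holds for $P_1=\{p_1,\dots,p_N\}$ for all sufficiently large $N$.
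\end{theorem}

\begin{proof}
By Theorem \ref{radial} and (\ref{basic}), $T^{2j}\lambda$ converges to a Cauchy law. Choose affine coordinates in which this law is $\sigma$; doing so does not affect the numbers $e_j$. Let $0<D\le D_0$. Choose $r$ with $r^{1/12}<D/3$, and then an even $j_0$ with $\|T^{j_0}\lambda-\sigma\|_{(r)}<D/3$.

Let $P_1$ range over generic sets with $\mu_0\to\lambda$ weakly. Since $\lambda$ has no atoms, $N\to\infty$. By Lemma \ref{transfer} and Theorem \ref{ordinary},
$$\|\mu_{j+1}-T\mu_j\|\le C\vartheta^j/N\qquad\hbox{for all }j.$$
The cross product is continuous off the diagonal, so $T$ is weakly continuous at every probability measure without atoms. By Lemma \ref{minimax}, no $T^j\lambda$ has an atom. Therefore $\mu_{j_0}\to T^{j_0}\lambda$.

Thus, once $\mu_0$ is close enough to $\lambda$, Theorem \ref{stable} applies to $\nu_j=\mu_{j_0+j}$. It yields $\mu_\infty=g\sigma$ with $\|g-I\|\le CD$ and
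$$\|\mu_{2k-2}-\mu_\infty\|_{(1)}=O(\theta^{2k})$$
for an absolute $\theta<1$. Since $D$ was arbitrary, $\mu_\infty\to\sigma$.

A convex set $K\subseteq\R^2$ corresponds to a convex subset of a hemisphere. So the $t$-neighborhood of its boundary in $\PP$ has $\mu_\infty$-mass $O(t)$, uniformly in $K$. Squeeze the indicator of $K$ between two $(1/t)$-Lipschitz functions that agree outside this neighborhood, and take $t=\theta^k$. This gives the stated bound.

Finally, independent samples from a density are almost surely generic, and their empirical measures almost surely converge weakly to their common law.
\end{proof}

For these starting sets, Lemma \ref{transfer} and Theorem \ref{ordinary} also give $n_{k+1}\sim n_k^4/8$.

Rotational symmetry entered only through Theorem \ref{radial}. To dispense with it, one would first need to know that $T^2$ has no other fixed points. We can prove this for smooth positive densities in the complex projective plane $\PP_\C$, where $B$ and $T$ are defined by the same formulas. Let $\sigma_\C$ be the unitarily invariant probability measure, whose density on $\C^2$ is $2\pi^{-2}(1+|z|^2)^{-3}$. Call its projective images \textit{complex Cauchy laws}. The result is an analogue of a theorem of Milman, Shabelman and Yehudayoff \cite{MSY} on intersection bodies. The proof follows instead the method of geodesic convexity from K\"ahler geometry \cite{Ch}.

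We recall the facts needed; see \cite{BBGZ,GZ}. Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$. A \textit{potential} is a continuous function $\phi$ with $\omega_\phi=\omega+dd^c\phi\ge0$. It is a \textit{K\"ahler potential} if $\omega_\phi$ is a smooth K\"ahler form, and every potential is a uniform limit of K\"ahler potentials. Products of the currents $\omega_\phi$ are weakly continuous under uniform convergence. The Monge--Amp\`ere energy $\cE_M$ satisfies
\begin{equation}\label{energy}
\cE_M(\phi)-\cE_M(\phi')=\frac1{n+1}\sum_{i=0}^n\int(\phi-\phi')\,\omega_\phi^i\wedge\omega_{\phi'}^{n-i}.
\end{equation}
A path $(\phi_t)_{0\le t\le1}$ is a \textit{subgeodesic} if $\phi_{\operatorname{Re}\tau}(x)$ is $\omega$-plurisubharmonic jointly in $(x,\tau)$. The energy is convex along subgeodesics. By Chen's theorem \cite{Ch}, any two K\"ahler potentials are joined by a \textit{geodesic}. This is a subgeodesic along which $\cE_M$ is affine; it is $C^1$ on $M\times[0,1]$, and the forms $\omega_{\phi_t}$ are uniformly bounded.

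\begin{theorem}\label{complex}
If a probability measure $\mu$ on $\PP_\C$ has a smooth positive density and $T^2\mu=\mu$, then $\mu$ is a complex Cauchy law.
\end{theorem}

\begin{proof}
Let $\omega$ be the Fubini--Study form with $\omega^2=\sigma_\C$. For a probability measure $\nu$, let $\Cr(\nu)=\int[u^\perp]\,d\nu(u)$ be the average of the currents of integration over lines. If $\nu$ has a bounded density, then $\Cr(\nu)=\omega_\chi$ for a potential $\chi$. This is a K\"ahler potential when the density is smooth and positive. Since $[u^\perp]\wedge[v^\perp]$ is the unit mass at $u\times v$, we have $\Cr(\nu)^2=T\nu$. So the K\"ahler potentials defined by $\omega_{\phi_1}=\Cr(T\mu)$ and $\omega_{\psi_1}=\Cr(\mu)$ satisfy $\omega_{\phi_1}^2=\mu$, and they solve
\begin{equation}\label{critical}
\omega_\phi=\Cr(\omega_\psi^2),\qquad\omega_\psi=\Cr(\omega_\phi^2).
\end{equation}
The pair $(0,0)$ is also a solution.

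Give the threefold $F=\{(x,u):\langle x,u\rangle=0\}$ the sum of the two pullbacks of $\omega$, and put
$$\mathcal J(\phi,\psi)=\tfrac13\cE_F\big(\phi(x)+\psi(u)\big)-2\cE_{\PP_\C}(\phi)-2\cE_{\PP_\C}(\psi).$$
The measure $\frac13(\omega_\phi+\omega_\psi)^3$ on $F$ projects to $\omega_\phi^2+\omega_\phi\wedge\Cr(\omega_\psi^2)$ on the first factor. So the derivative of $\mathcal J$ with respect to $\phi$ is the measure
\begin{equation}\label{gradient}
\omega_\phi\wedge\big(\Cr(\omega_\psi^2)-\omega_\phi\big),
\end{equation}
and symmetrically for $\psi$. Both derivatives vanish at solutions of (\ref{critical}).

If $\phi_t$ and $\psi_t$ are geodesics, then $\phi_t(x)+\psi_t(u)$ is a subgeodesic on $F$. Hence $\mathcal J(\phi_t,\psi_t)$ is convex in $t$. By (\ref{energy}) and $C^1$ regularity, its one-sided derivative vanishes at any endpoint that solves (\ref{critical}). It follows that $(0,0)$ minimizes $\mathcal J$ among pairs of K\"ahler potentials, and so among all pairs of potentials. It also follows that $\mathcal J$ is constant along the geodesics $(\phi_t,\psi_t)$ from $(0,0)$ to $(\phi_1,\psi_1)$. Each of these pairs is therefore a minimizer.

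Put $\mu^t=\omega_{\phi_t}^2$ and $\nu^t=\omega_{\psi_t}^2$. Write $\Cr(\nu^t)=\omega_\chi$ and $h=\phi_t-\chi$. Integrating (\ref{gradient}) along the segment from $\chi$ to $\phi_t$ gives
$$0\ge\mathcal J(\phi_t,\psi_t)-\mathcal J(\chi,\psi_t)=\int dh\wedge d^ch\wedge\big(\tfrac13\omega_{\phi_t}+\tfrac16\omega_\chi\big).$$
Both terms on the right are nonnegative, so both vanish. By the Cauchy--Schwarz inequality, $dd^ch\wedge(\omega_{\phi_t}+\omega_\chi)=0$. That is, $\mu^t=T\nu^t$, and symmetrically $\nu^t=T\mu^t$. We have thus joined $\sigma_\C$ to $\mu$ by a path $\mu^t$ of fixed points of $T^2$. Both $\mu^t$ and $\nu^t$ are weakly continuous in $t$ and have uniformly bounded densities.

The path $\mu^t$ is continuous in total variation as well. For a bounded real function $f$, let $M_f(u)$ be the mean of $f(x)xx^*$ over the unit vectors of $u^\perp$, regarded as an operator on that two-dimensional space. The computation in Lemma \ref{funk}(c), with kernel $2\sin^2d(x,y)$ in the complex case, gives $Tf=4\det M_f$ and
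$$\int\operatorname{tr}(M_f^2)\,d\sigma_\C=\iint f(x)f(y)\frac{\cos^2d(x,y)}{2\sin^2d(x,y)}\,d\sigma_\C(x)\,d\sigma_\C(y).$$
The last kernel is integrable. So bounded weak convergence of $f$ implies convergence of $M_f$ in $L^2$, and hence of $Tf$ in $L^1$.

The set of $t$ for which $\mu^t$ is a complex Cauchy law contains $0$. It is closed, because the densities are uniformly bounded. To see that it is open, suppose after a projective change of coordinates that $\mu^{t_0}=\sigma_\C$. The tangent space to the Cauchy laws at $\sigma_\C$ is the space $V$ of traceless Hermitian forms. For $t$ near $t_0$, the inverse function theorem gives a projective image of $\mu^t$ with density $1+f$, where $f$ is orthogonal to $V$ and small in $L^1$. By the complex versions of (\ref{basic}) and (\ref{expand}),
$$\|f-4R^2f\|\le C\|f\|^2,$$
where now $R=B(\sigma_\C,\cdot)$. The operator $R^2$ is convolution with the integrable kernel $1/(2\sin^2d)$, so it is compact on $L^1$. Its eigenvalue on the $l$th eigenspace of the Laplacian is $(l+1)^{-2}$, the square of the value of the $l$th zonal spherical function at distance $\pi/2$. Hence $I-4R^2$ has kernel $V$, and is bounded below on the functions orthogonal to $V$. This forces $f=0$. So the set is all of $[0,1]$, and $\mu=\mu^1$ is a complex Cauchy law.
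\end{proof}

Theorem \ref{main} shows that the process forgets a large symmetric starting distribution, apart from the five parameters of an ellipse. We conjecture that a Cauchy limit law holds for every finite subset of the real plane that contains four points in general position. For the four points $(\pm1,\pm1)$, symmetry would then force the limit to be $\sigma$ itself. We have not proved this. The main obstacle is that we know no real counterpart of Theorem \ref{complex}.

\end{document}
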